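\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Response functions of the dynamical Dirac system]{Characterization of response functions of the one-dimensional dynamical Dirac system (a short proof)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac system $iu_t+Ju_x+Vu=0$ on a half-line, initially at rest and driven by the control $u_1(0,\cdot)=f$, produces the output $u_2(0,\cdot)=if+r\ast f$. Belishev and Mikhailov proved that a function $r\in C^1[0,2T]$ arises in this way from a real symmetric trace-free potential $V\in C^1[0,T]$ if and only if a certain integral operator built from $r$ is positive definite.

We give a short self-contained proof of this theorem. Necessity is an energy estimate. For sufficiency we solve a scalar convolution equation on the interval $[t-x,\,t+x]$ and check, by differentiating it once in each endpoint, that the endpoint values of its solution give the wave $u(x,t)$ with the prescribed input and output.
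\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsubsection*{Motivation}
Waves in the one-dimensional Dirac system travel with unit speed, so boundary measurements made during the time $2T$ see the potential on $[0,T]$ only. M.~I.~Belishev and V.~S.~Mikhailov \cite{BM} described all data that such measurements can produce. Their proof uses the boundary control method. They enlarge the system to a controllable one, compute its connecting operator, and factorize that operator along a chain of skew projectors. They then conjugate the time derivative by the triangular factor, show that the result is a Dirac operator, and identify its response.

A second route is spectral. A.~L.~Sakhnovich \cite{S} showed, by means of growth estimates, the Fourier transform and Weyl functions, that the response function is an accelerant in the sense of M.~G.~Krein \cite{K}, up to normalization. The accelerants in question may jump at the origin, and their correspondence with continuous potentials is established in \cite{A1,A2}.

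Our goal is a proof that needs neither set of tools. It rests on a formula that gives the waves directly in terms of the data.

\subsubsection*{Content and results}
{\bf Forward problem.}\, In Section \ref{sec F} we pass to the characteristic variables $\xi=t-x$, $\eta=t+x$ and prove an energy estimate.
\smallskip

\noindent{\bf Dynamical system.}\, The input--output map of the system is $f\mapsto if+r\ast f$, and $r$ is called the response function. In Section \ref{sec D} we observe that the matrix operator $C$, which \cite{BM} associates with $r$, is a scalar convolution operator on $[0,2T]$ folded at the midpoint.
\smallskip

\noindent{\bf Inverse problem.}\, In Section \ref{sec I} we prove the main theorem of \cite{BM} (Theorem \ref{Th main} below): a function $r\in C^1([0,2T];\mathbb C)$ is the response function of a system with a $C^1$ potential if and only if $C$ is a positive definite isomorphism. To prove sufficiency, we put $h=r/(2i)$, $h(-t)=\bar h(t)$, and solve
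\begin{equation}\label{key}
y(s)+\int_\xi^\eta h(s-\sigma)y(\sigma)\,d\sigma=\int_0^\xi h(s-\sigma)f(\sigma)\,d\sigma,\qquad \xi\leqslant s\leqslant\eta .
\end{equation}
The right-going and left-going parts of the required wave are $f(\xi)+y(\xi)$ and $-y(\eta)$. Differentiation of (\ref{key}) in $\xi$ and $\eta$ gives the Dirac equation, the case $\xi=0$ gives the initial condition, and the case $\xi=\eta$ gives the input and the output.

\subsubsection*{Comments}
$\bullet$\quad Equation (\ref{Krein}) and the formula (\ref{def g}) for the potential are Krein's \cite{K}. Differentiating an integral equation in an endpoint is the classical device behind the Krein--Sobolev identity; see \cite{A1}. The link between $r$ and the accelerant is due to Sakhnovich \cite{S}.
\smallskip

\noindent$\bullet$\quad Two earlier formulas are close to (\ref{key}). Theorem 2.1 of \cite{A2} expresses the fundamental solution of the {\it stationary} Dirac system through endpoint values of solutions of convolution equations on $[0,\tau]$. The formula for visualization of waves in \cite{BM}, once unfolded, uses endpoint values on the intervals $[T-x,\,T+x]$. What we add is to move the two endpoints independently and to take the right-hand side from the past of the control. The forward problem is then solved outright, and no separate argument is needed to identify the response of the constructed system.
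\smallskip

\noindent$\bullet$\quad The two-component form of the system, its energy balance and its relation to linear prediction are familiar from the theory of lossless layered media \cite{BLK,YL}. The inequality in Lemma \ref{L energy} is a sideways energy estimate of the kind used by Symes \cite{Sy}.
\smallskip

\noindent$\bullet$\quad No result of the cited papers is used in the proofs. The proof of Theorem \ref{Th main} consists of Lemmas \ref{L energy}--\ref{L smooth} and Section \ref{sec solving}. The standard existence argument of Section \ref{sec repr} is not part of it. We include that argument to show that every potential has a response function, and we use it in the closing remark.

\section{Forward problem}\label{sec F}

\subsection{Setup}\label{sec setup}
Fix $T>0$ and let
$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad V=\begin{pmatrix}p&q\\q&-p\end{pmatrix},\qquad p,q\in C^1([0,T];\mathbb R).
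$$
We call such a $V$ a {\it $C^1$ potential}. Consider the problem
\begin{equation}\label{Dirac}
\begin{aligned}
&iu_t+Ju_x+Vu=0, && 0<x<T,\quad 0<t<2T-x,\\
&u\big|_{t<x}=0,\\
&u_1\big|_{x=0}=f, && 0\leqslant t\leqslant 2T .
\end{aligned}
\end{equation}
Controls are taken from the class
$$
\mathcal M:=\{f\in C^1([0,2T];\mathbb C)\mid f(0)=f'(0)=0\},
$$
which is dense in $L_2(0,2T)$. Solutions are classical, that is, $C^1$ up to the boundary. We write $(r\ast f)(t)=\int_0^t r(t-s)f(s)\,ds$.

\begin{theorem}\label{Th forward}
Problem (\ref{Dirac}) has exactly one solution $u^f$ for each $f\in\mathcal M$. There is a function $r\in C^1([0,2T];\mathbb C)$ such that
\begin{equation}\label{resp}
u^f_2(0,\cdot)=if+r\ast f\qquad\text{for all } f\in\mathcal M .
\end{equation}
\end{theorem}

Uniqueness is proved in Section \ref{sec energy} and existence in Section \ref{sec repr}.

\subsubsection*{Characteristic variables}
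The vectors $e_\pm=(1,\pm i)^\top$ satisfy $Je_\pm=\pm ie_\pm$ and $Ve_\pm=(p\pm iq)e_\mp$. Put
\begin{equation}\label{change}
u=ae_++be_-,\qquad \xi=t-x,\quad \eta=t+x,\qquad p(x)+iq(x)=2i\,g(2x).
\end{equation}
The last relation is a bijection between $C^1$ potentials and functions $g\in C^1([0,2T];\mathbb C)$. In the triangle $\Delta:=\{0\leqslant\xi\leqslant\eta\leqslant 2T\}$, problem (\ref{Dirac}) becomes
\begin{align}
\label{ab1}&a_\eta=\bar g(\eta-\xi)\,b,\qquad b_\xi=-g(\eta-\xi)\,a,\\
\label{ab2}&a(0,\eta)=b(0,\eta)=0,\\
\label{ab3}&a(t,t)+b(t,t)=f(t).
\end{align}
Conversely, let $a,b\in C^1(\Delta)$ solve (\ref{ab1})--(\ref{ab3}) with $f\in\mathcal M$. Then $b_\xi(0,\eta)=0$, so $b=o(\xi)$ uniformly as $\xi\to0$, and hence
$$
a(\xi,\eta)=f(\xi)-b(\xi,\xi)+\int_\xi^\eta\bar g(s-\xi)b(\xi,s)\,ds=o(\xi).
$$
The extension by zero to $\xi<0$ is therefore $C^1$, and the two problems are equivalent.

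\subsection{Energy estimate}\label{sec energy}
Put $\mu:=\exp\big(-2\int_0^{2T}|g(l)|\,dl\big)$.

\begin{lemma}\label{L energy}
If $a,b\in C^1(\Delta)$ satisfy (\ref{ab1}) and (\ref{ab2}), then for $0<\tau\leqslant 2T$
\begin{equation}\label{energy}
\int_0^\tau\big(|a|^2-|b|^2\big)(t,t)\,dt=\int_0^\tau|a(\xi,\tau)|^2d\xi\geqslant\mu\int_0^\tau\big(|a|^2+|b|^2\big)(t,t)\,dt .
\end{equation}
\end{lemma}

\noindent$\square$\quad For $P,Q\in C^1(\Delta)$ with $Q(0,\cdot)=0$ we have
$$
\iint_{0\leqslant\xi\leqslant\eta\leqslant\tau}(P_\eta+Q_\xi)\,d\xi\,d\eta=\int_0^\tau P(\xi,\tau)\,d\xi-\int_0^\tau(P-Q)(t,t)\,dt .
$$
By (\ref{ab1}), $(|a|^2)_\eta=2\Re(ga\bar b)=-(|b|^2)_\xi$. So the choice $P=|a|^2$, $Q=|b|^2$ gives the equality. Next take $P=m|a|^2$, $Q=-m|b|^2$ with $m=\exp\big(2\int_0^{\eta-\xi}|g(l)|\,dl\big)$. Then
$$
P_\eta+Q_\xi=2m\left[\,|g|\,(|a|^2+|b|^2)+2\Re(ga\bar b)\right]\geqslant0 .
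$$
Since $m=1$ on the diagonal and $m\leqslant\mu^{-1}$ in $\Delta$, the inequality follows.\quad$\blacksquare$
\smallskip

If $f=0$, then $|a|=|b|$ on the diagonal, and (\ref{energy}) gives $a(\cdot,\tau)=0$ for every $\tau$. Then $b=0$ by (\ref{ab1}) and (\ref{ab2}). Thus problem (\ref{Dirac}) has at most one solution.

\subsection{Representation of solution}\label{sec repr}
Consider in $\Delta$ the equations
\begin{align*}
B(\xi,\eta)&=-g(\eta)-\int_0^\xi g(\eta-s)A(s,\eta)\,ds,\\
A(\xi,\eta)&=-B(\xi,\xi)+\int_\xi^\eta\bar g(s-\xi)B(\xi,s)\,ds .
\end{align*}
Eliminating $A$, we get $B=-g(\eta)+NB$, where the linear operator $N$ in $C(\Delta)$ obeys $\max_\eta|(NB)(\xi,\eta)|\leqslant {\rm const}\int_0^\xi\max_\eta|B(s,\eta)|\,ds$. Its Neumann series therefore converges and gives a continuous solution $A,B$. This pair satisfies (\ref{ab1}), so $A_\eta$ and $B_\xi$ are continuous. Since $g\in C^1$, the first equation now shows that $B_\eta$ exists and is continuous, and then the second shows the same for $A_\xi$.

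As $B(0,\eta)=-g(\eta)$ and $A+B=0$ on the diagonal, the functions
$$
a=f(\xi)+\int_0^\xi A(\xi-s,\eta-s)f(s)\,ds,\qquad b=\int_0^\xi B(\xi-s,\eta-s)f(s)\,ds
$$
solve (\ref{ab1})--(\ref{ab3}). Since $u_2=i(a-b)$, relation (\ref{resp}) holds with $r(t)=2iA(t,t)$. This proves Theorem \ref{Th forward}.

\section{Dynamical system}\label{sec D}

\subsection{Response function}
As in \cite{BM}, the system described by (\ref{Dirac}) is denoted by $\alpha^T$. The function $r$ in (\ref{resp}) is its {\it response function}; it is unique because $\mathcal M$ is dense.

From now on $r$ is an arbitrary element of $C^1([0,2T];\mathbb C)$, and
$$
h(t):=\frac{r(t)}{2i}\quad(0\leqslant t\leqslant 2T),\qquad h(t):=\bar h(-t)\quad(-2T\leqslant t<0).
$$
The function $h$ may jump at $0$. Since $u_1=a+b$ and $u_2=i(a-b)$, the pair of conditions $u_1(0,\cdot)=f$, $u_2(0,\cdot)=if+r\ast f$ is equivalent to
\begin{equation}\label{Cauchy}
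a(t,t)=f(t)+(h\ast f)(t),\qquad b(t,t)=-(h\ast f)(t).
\end{equation}
In view of uniqueness, {\it $r$ is the response function of $\alpha^T$ if and only if for each $f\in\mathcal M$ there are $a,b\in C^1(\Delta)$ satisfying (\ref{ab1}), (\ref{ab2}) and (\ref{Cauchy}).}

\subsection{Connecting operator}
Extend $r$ by zero to $t<0$. The operator $C$ of \cite{BM} acts in $L_2([0,T];\mathbb C^2)$ by\footnote{In some places \cite{BM} writes $[0,2T]$ for the underlying interval, but the formulas defining $C$ there involve functions on $[0,T]$ only.}
\begin{align*}
&(Cv)(t)=2v(t)+\int_0^Tc(t,s)v(s)\,ds,\\
&c(t,s)=\begin{pmatrix}-i\,[r(t-s)-\bar r(s-t)]&-i\,\bar r(2T-t-s)\\ i\,r(2T-t-s)& i\,[\bar r(t-s)-r(s-t)]\end{pmatrix}.
\end{align*}
We compare it with the bounded self-adjoint operator in $L_2(0,2T)$ given by
$$
(Kf)(t):=f(t)+\int_0^{2T}h(t-s)f(s)\,ds .
$$

\begin{lemma}\label{L fold}
The operator $C$ is unitarily equivalent to $2K$.
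\end{lemma}

\noindent$\square$\quad Define a unitary map $U:L_2([0,T];\mathbb C^2)\to L_2(0,2T)$ by $(Uv)(t)=v_1(t)$ and $(Uv)(2T-t)=-v_2(t)$ for $0<t<T$. The kernel of $2U^*(K-\mathbb I)U$ is
$$
2\begin{pmatrix}h(t-s)&-h(t+s-2T)\\-h(2T-t-s)&h(s-t)\end{pmatrix}.
$$
It equals $c(t,s)$ almost everywhere, because $2h(t)=-i\,[r(t)-\bar r(-t)]$ for $t\ne0$.\quad$\blacksquare$
\smallskip

Consequently, $C$ is a positive definite isomorphism if and only if $K$ is positive definite, that is, $(Kf,f)\geqslant\varepsilon\|f\|^2$ for some $\varepsilon>0$ and all $f$.

\section{Inverse problem}\label{sec I}

\subsection{Main result}

\begin{theorem}[Belishev and Mikhailov]\label{Th main}
Let $r\in C^1([0,2T];\mathbb C)$. There is a system $\alpha^T$ with a $C^1$ potential and response function $r$ if and only if $C$ is a positive definite isomorphism.
\end{theorem}

The proof is given in Section \ref{sec solving}. We first show that equations such as (\ref{key}) may be differentiated.

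\subsection{Equations on a moving interval}
For $(\xi,\eta)\in\Delta$ put
$$
(K_{\xi\eta}\,y)(s):=y(s)+\int_\xi^\eta h(s-\sigma)y(\sigma)\,d\sigma,\qquad\xi\leqslant s\leqslant\eta .
$$
For $\xi<\eta$ this is the compression of $K$ to $L_2(\xi,\eta)$, so it is invertible whenever $K$ is positive definite. Let $G:=\{(s,\xi,\eta)\mid 0\leqslant\xi\leqslant s\leqslant\eta\leqslant 2T\}$.

\begin{lemma}\label{L smooth}
Let $K$ be positive definite and $\varphi\in C^1(G)$. For each $(\xi,\eta)\in\Delta$ the equation $K_{\xi\eta}\,y=\varphi(\cdot,\xi,\eta)$ has a unique continuous solution $y=y(\cdot\,;\xi,\eta)$. The function $y$ is $C^1$ on $G\cap\{\xi<\eta\}$, and its endpoint values $y(\xi;\xi,\eta)$ and $y(\eta;\xi,\eta)$ belong to $C^1(\Delta)$.
\end{lemma}

\noindent$\square$\quad Put $l=\eta-\xi$, $z(\theta)=y(\xi+l\theta)$ and $\psi(\theta)=\varphi(\xi+l\theta,\xi,\eta)$ for $0\leqslant\theta\leqslant1$. The equation becomes $z+M_lz=\psi$, where
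$$
(M_lz)(\theta)=\int_0^\theta l\,h\big(l(\theta-\omega)\big)z(\omega)\,d\omega+\int_\theta^1 l\,\bar h\big(l(\omega-\theta)\big)z(\omega)\,d\omega .
$$
The operator $\mathbb I+M_l$ is invertible in $L_2(0,1)$: it is unitarily equivalent to $K_{\xi\eta}$ if $l>0$, and $M_0=0$.

Both kernels involve $h$ on $[0,2T]$ only, so they are $C^1$ in $(l,\theta,\omega)$. Hence $l\mapsto M_l$ is $C^1$ on $[0,2T]$ in the norm of operators from $L_2(0,1)$ to $C[0,1]$. It follows that
$$
z=\psi-M_l(\mathbb I+M_l)^{-1}\psi
$$
is a $C^1$ function of $(\xi,\eta)\in\Delta$ with values in $C[0,1]$. Taking $\theta=0$ and $\theta=1$ gives the claim on the endpoint values. Finally, the Leibniz rule applied to $z=\psi-M_lz$ shows that $z_\theta$ exists and is continuous in $(\theta,\xi,\eta)$. So $y(s)=z((s-\xi)/l)$ is $C^1$ in all its variables where $l>0$.\quad$\blacksquare$

\subsection{Solving the inverse problem}\label{sec solving}

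\subsubsection*{Determination of potential}
Let $K$ be positive definite. For $0\leqslant l\leqslant 2T$ solve Krein's equation
\begin{equation}\label{Krein}
k_l(s)+\int_0^l h(s-\sigma)k_l(\sigma)\,d\sigma=h(s),\qquad 0\leqslant s\leqslant l,
\end{equation}
and put
\begin{equation}\label{def g}
g(l):=k_l(l),\qquad p(x)+iq(x):=2i\,g(2x).
\end{equation}
By Lemma \ref{L smooth} with $\varphi=h(s)$ and $(\xi,\eta)=(0,l)$, this defines a $C^1$ potential.

Let $l=\eta-\xi>0$. Shifting (\ref{Krein}) to $[\xi,\eta]$ gives the first of the relations
\begin{equation}\label{two}
K_{\xi\eta}\big[k_l(\cdot-\xi)\big]=h(\cdot-\xi),\qquad K_{\xi\eta}\big[\bar k_l(\eta-\cdot)\big]=h(\cdot-\eta)\qquad\text{on }(\xi,\eta).
\end{equation}
For the second, replace $s,\sigma$ in (\ref{Krein}) by $\eta-s,\,\eta-\sigma$, conjugate, and use $\bar h(t)=h(-t)$ for $t\neq0$.

\subsubsection*{Characterization of data}
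We now prove Theorem \ref{Th main}. By Lemma \ref{L fold} we may work with $K$ in place of $C$.
\smallskip

\noindent{\bf Necessity.}\quad Let $r$ be the response function of a system $\alpha^T$, and let $f\in\mathcal M$. By (\ref{Cauchy}) and Lemma \ref{L energy} with $\tau=2T$,
\begin{align*}
(Kf,f)&=\|f\|^2+2\Re(h\ast f,f)=\|f+h\ast f\|^2-\|h\ast f\|^2\\
&\geqslant\mu\left(\|f+h\ast f\|^2+\|h\ast f\|^2\right)\geqslant\frac\mu2\,\|f\|^2 .
\end{align*}
Since $\mathcal M$ is dense, $K$ is positive definite.
\smallskip

\noindent{\bf Sufficiency.}\quad Let $K$ be positive definite, and define the potential by (\ref{def g}). Given $f\in\mathcal M$, let $y(s;\xi,\eta)$ be the solution of (\ref{key}). The right-hand side of (\ref{key}) involves $h$ on $[0,2T]$ only, so it belongs to $C^1(G)$. By Lemma \ref{L smooth}, the functions
$$
a(\xi,\eta):=f(\xi)+y(\xi;\xi,\eta),\qquad b(\xi,\eta):=-y(\eta;\xi,\eta)
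$$
belong to $C^1(\Delta)$. We check (\ref{ab2}), (\ref{Cauchy}) and (\ref{ab1}).
\smallskip

{\bf 1.}\, For $\xi=0$ the right-hand side of (\ref{key}) vanishes, so $y=0$. As $f(0)=0$, we get (\ref{ab2}).
\smallskip

{\bf 2.}\, For $\xi=\eta=t$ equation (\ref{key}) reads $y=(h\ast f)(t)$. This is (\ref{Cauchy}).
\smallskip

{\bf 3.}\, Let $0<\xi<s<\eta<2T$ and $l=\eta-\xi$. Differentiate (\ref{key}) in $\eta$ and in $\xi$ with $s$ fixed. The jump of $h(s-\sigma)$ stays at the interior point $\sigma=s$, so the Leibniz rule applies and gives
$$
(K_{\xi\eta}\,y_\eta)(s)=b\,h(s-\eta),\qquad (K_{\xi\eta}\,y_\xi)(s)=a\,h(s-\xi).
$$
Here $a$ and $b$ do not depend on $s$. Since $K_{\xi\eta}$ is injective, comparison with (\ref{two}) yields
$$
y_\eta(s)=b\,\bar k_l(\eta-s),\qquad y_\xi(s)=a\,k_l(s-\xi).
$$
By continuity these identities hold for $\xi\leqslant s\leqslant\eta$. Taking $s=\xi$ in the first and $s=\eta$ in the second, we obtain
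$$
a_\eta=\bar g(l)\,b,\qquad b_\xi=-g(l)\,a .
$$
This is (\ref{ab1}) in the interior of $\Delta$, and hence in all of $\Delta$.
\smallskip

Thus $r$ is the response function of the system with the potential (\ref{def g}). The proof of Theorem \ref{Th main} is complete.\quad$\blacksquare$
\medskip

\noindent{\bf Remark 1.}\quad The proof of necessity gives the explicit bound
$$
C\geqslant\exp\Big(-2\int_0^T\sqrt{p^2+q^2}\,dx\Big)\,\mathbb I .
$$

\noindent{\bf Remark 2.}\quad No other $C^1$ potential has the same response function, so (\ref{Krein}) and (\ref{def g}) also recover $V$ from $r$. Indeed, the kernels of Section \ref{sec repr} satisfy (\ref{ab1}), and $A=-B=h$ on the diagonal. Hence
\begin{align*}
A(\xi,\eta)&=h(\xi)+\int_\xi^\eta\bar g(s-\xi)B(\xi,s)\,ds,\\
B(\xi,\eta)&=-h(\eta)+\int_\xi^\eta g(\eta-s)A(s,\eta)\,ds .
\end{align*}
Let $\tilde g,\tilde A,\tilde B$ belong to a second system with the same $h$, and let $d(l)$ be the maximum of $|A-\tilde A|+|B-\tilde B|$ on the segment $\eta-\xi=l$ of $\Delta$. Since $g(l)=-B(0,l)$, we have $|g(l)-\tilde g(l)|\leqslant d(l)$. Subtracting the equations of the two systems gives $d(l)\leqslant{\rm const}\int_0^l d(s)\,ds$. By Gronwall's lemma $d=0$, and so $g=\tilde g$.
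\medskip

\noindent{\bf Key words:} dynamical Dirac system, response function, characterization of inverse data, Krein equation.

\noindent{\bf MSC:}\, 35R30, 35L50, 34L40, 45E10.

\begin{thebibliography}{9}

\bibitem{A1} D.~Alpay, I.~Gohberg, M.~A.~Kaashoek, L.~Lerer, A.~L.~Sakhnovich. Krein systems. {\it Oper. Theory Adv. Appl.} 191 (2009), 19--36; arXiv:0903.4778.

\bibitem{A2} D.~Alpay, I.~Gohberg, M.~A.~Kaashoek, L.~Lerer, A.~L.~Sakhnovich. Krein systems and canonical systems on a finite interval: accelerants with a jump discontinuity at the origin and continuous potentials. {\it Integral Equations Operator Theory} 68 (2010), 115--150; arXiv:0912.4444.

\bibitem{BM} M.~I.~Belishev, V.~S.~Mikhailov. Inverse problem for one-dimensional dynamical Dirac system (BC-method). {\it Inverse Problems} 30 (2014), 125013; arXiv version, May 2025.

\bibitem{BLK} A.~M.~Bruckstein, B.~C.~Levy, T.~Kailath. Differential methods in inverse scattering. {\it SIAM J. Appl. Math.} 45 (1985), 312--335.

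\bibitem{K} M.~G.~Krein. On the theory of accelerants and $S$-matrices of canonical differential systems. {\it Dokl. Akad. Nauk SSSR} 111 (1956), 1167--1170.

\bibitem{S} A.~L.~Sakhnovich. Dynamical and spectral Dirac systems: response function and inverse problems. {\it J. Math. Phys.} 56 (2015), 112702; arXiv:1507.00032.

\bibitem{Sy} W.~W.~Symes. Impedance profile inversion via the first transport equation. {\it J. Math. Anal. Appl.} 94 (1983), 435--453.

\bibitem{YL} A.~E.~Yagle, B.~C.~Levy. The Schur algorithm and its applications. {\it Acta Appl. Math.} 3 (1985), 255--284.

\end{thebibliography}

\end{document}
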